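\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}
\title{Entanglement detection via symmetric measurements:\\ an optimal criterion, and bound entanglement from two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a parameter-free separability criterion for mutually unbiased bases (MUBs), mutually unbiased measurements and general symmetric informationally complete measurements. It is the strongest criterion that follows from the index-of-coincidence bound of these measurements. It implies the three criteria of [S.-Q. Shen, M. Li, and X.-F. Duan, Phys. Rev. A \textbf{91}, 012326 (2015)], their later trace-norm refinements and the enhanced realignment criterion, and it detects bound entangled states that all of them miss. A second criterion shows that any two MUBs detect bound entanglement in every dimension $d\ge3$. The number two is optimal, and the previous general result required more than $d/2+1$ bases. Finally, about $(\ln d)^2$ MUBs detect bound entanglement with a white-noise tolerance that tends to one as $d\to\infty$.
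\end{abstract}

\section{Introduction}

Deciding whether a mixed state is entangled is a basic and computationally hard task of quantum information theory, so in practice one uses necessary conditions for separability. Well-known ones are the positive partial transpose (PPT) criterion \cite{ppt}, the realignment criterion \cite{ccnr}, its enhanced version \cite{Zhang} and the covariance matrix criterion \cite{cmc}. Entangled PPT states, which are bound entangled, are the usual test of their strength.

Another line of work uses the outcome probabilities of symmetric measurements. Linear criteria were found for mutually unbiased bases (MUBs) \cite{Spengler}, and then for mutually unbiased measurements (MUMs) and general symmetric informationally complete positive-operator-valued measures (GSIC-POVMs) \cite{Chen}. Shen, Li and Duan \cite{SLD} strengthened all three by subtracting the product of the marginals. Later papers used the trace norm of the whole probability matrix, either plain \cite{Shang}, centered \cite{Shen18,Lai}, or bordered by adjustable blocks \cite{Lu,Xie}. For complete sets of measurements the centered criterion coincides with the enhanced realignment criterion; see \cite{Wang}. All these results use a single property of the measurements, namely a bound on the sum of the squared probabilities, called the index of coincidence.

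A related question is how few measurements are needed. Bae et al. \cite{Bae} asked how many MUBs are required to detect bound entanglement; see also the review \cite{Review}. They proved that more than $d/2+1$ suffice, and that three suffice for $d=4$. Their witnesses detect no PPT state when only a Fourier pair is measured. The steering and Bell tests of bound entanglement in \cite{Peres} use two settings on one side but more on the other.

In this paper we obtain three criteria. Theorem 1 is an eigenvalue inequality that extracts everything the index-of-coincidence bound can give. It is strictly stronger than the criteria of \cite{Zhang,SLD,Shang,Shen18,Lai,Lu,Xie}. Theorem 2 shows that the answer to the question of \cite{Bae} is two, for every $d\ge3$ and every pair of MUBs. Theorem 3 shows that a polylogarithmic number of MUBs gives arbitrarily high noise tolerance.

Theorem 1 relies on known geometry. Lorentz singular values were used for two qubits in \cite{Verstraete}. The normal form and separability for Lorentz cones of any dimension were studied by Hildebrand \cite{Hildebrand}, and positive maps factoring through such cones in \cite{AMH}. Our contribution is the resulting closed-form test for measurement data in any dimension, its optimality, and its strict gain over the earlier criteria.

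Section 2 recalls the measurements and proves a lemma on Lorentz cones. Section 3 contains the criteria, their comparison with earlier ones, and two examples. Section 4 concludes.

\section{MUBs, MUMs, GSIC-POVMs and Lorentz cones}

Orthonormal bases $\mathcal B_k=\{|i_k\rangle\}_{i=0}^{d-1}$, $k=1,\dots,m$, of $\mathbb C^d$ are MUBs if $|\langle i_k|j_l\rangle|^2=1/d$ whenever $k\ne l$. More generally, $m$ POVMs with $d$ outcomes are MUMs with parameter $\kappa\in(1/d,1]$ if every effect $P$ has $\Tr P=1$ and $\Tr P^2=\kappa$, and two different effects have $\Tr(PP')=\frac{1-\kappa}{d-1}$ within one POVM and $\Tr(PP')=\frac1d$ otherwise \cite{KG}. A GSIC-POVM with parameter $\alpha\in(1/d^3,1/d^2]$ has $d^2$ effects with $\Tr P^2=\alpha$ and $\Tr(PP')=\frac{1-d\alpha}{d(d^2-1)}$ \cite{KG}.

We treat these together. Consider $m$ POVMs with $n\ge2$ outcomes each, list their effects as $P_1,\dots,P_{mn}$, and put $p(X)=(\Tr(P_iX))_i$. We assume the \emph{index-of-coincidence bound}
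\begin{equation}\label{ic}
\|p(\sigma)\|^2\le c\quad\text{for all states }\sigma,
\end{equation}
where $c>m/n$ and $\|\cdot\|$ is the Euclidean norm. It holds with \cite{KG,IC}
\[
c=1+\frac{m-1}{d}\ \ \text{(MUBs)},\qquad c=\kappa+\frac{m-1}{d}\ \ \text{(MUMs)},\qquad c=\frac{\alpha d^2+1}{d(d+1)}\ \ \text{(GSIC-POVMs)}.
\]
Call a real vector $p\in\mathbb R^{mn}$ \emph{admissible} if each of its $m$ blocks sums to one and $\|p\|^2\le c$. With $\one$ the all-ones vector, define
\[
G=\frac{c}{m^2}\one\one^T-I_{mn}.
\]
By a \emph{complete set} we mean $d+1$ MUBs or MUMs, a GSIC-POVM, or an informationally complete $(N,M)$-POVM \cite{Siu}. In these cases $c-\|p(\sigma)\|^2=\beta(1-\Tr\sigma^2)$ for a constant $\beta>0$ \cite{IC,Siu}. By homogeneity, every Hermitian $X$ then satisfies
\begin{equation}\label{complete}
p(X)^TGp(X)=\beta\left[(\Tr X)^2-\Tr X^2\right].
\end{equation}

Let $L_a=\{(x_0,\vec x)\in\mathbb R^{1+a}:x_0\ge\|\vec x\|\}$, $a\ge1$, be the Lorentz cone. Write $\eta=\mathrm{diag}(1,-1,\dots,-1)$ in any size, and $\|\cdot\|_\tr$ for the trace norm. Case (i) of the next proof is the normal form of \cite{Hildebrand}. We give the full argument because the degenerate case is also needed.

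\head{Lemma 1.} Let $M$ be a real matrix with $x^TMy\ge0$ for all $x\in L_a$ and $y\in L_b$. Then the eigenvalues of $\eta M\eta M^T$ are nonnegative. Let $s_0\ge s_1\ge\cdots$ be their square roots. Then $M$ is a finite sum of matrices $xy^T$ with $x\in L_a$, $y\in L_b$ if and only if $s_0\ge\sum_{i\ge1}s_i$.

\head{Proof.} Hypothesis and conclusions are invariant under $M\mapsto\Lambda M\Lambda'^T$ for orthochronous Lorentz transformations $\Lambda,\Lambda'$. We distinguish two cases.

(i) $x^TMy>0$ for all nonzero $x\in L_a$, $y\in L_b$. By compactness, $x^TMy\ge\epsilon x_0y_0$ for some $\epsilon>0$. Hence $x^TMy$ attains its minimum on the hyperboloids $x^T\eta x=y^T\eta y=1$ inside the cones. Move the minimizer to $x=y=e_0=(1,0,\dots,0)^T$. Stationarity gives $M=t_0\oplus T$, and positivity shows that the singular values $t_i$ of $T$ are less than $t_0$. Thus $\eta M\eta M^T=t_0^2\oplus TT^T$, and the condition reads $\|T\|_\tr\le t_0$.

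If $M=\sum xy^T$, then $\|T\|_\tr\le\sum\|\vec x\|\|\vec y\|\le\sum x_0y_0=t_0$. Conversely, a singular value decomposition $T=\sum_{i\ge1} t_iu_iv_i^T$ gives
\[
M=(t_0-\|T\|_\tr)\,e_0e_0^T+\sum_{i\ge1}\sum_{\pm}\frac{t_i}2\binom{1}{\pm u_i}\binom{1}{\pm v_i}^T .
\]

(ii) $x^TMy=0$ for some nonzero $x\in L_a$, $y\in L_b$. Every vector of a Lorentz cone is a sum of boundary vectors, so we may take $x,y$ on the boundary, and then assume that both equal $(1,1,0,\dots,0)^T$. Use the orthogonal coordinates $(x_+,x_-,x_\perp)$ with $x_\pm=(x_0\pm x_1)/\sqrt2$. The cone becomes $x_\pm\ge0$, $2x_+x_-\ge\|x_\perp\|^2$. The matrix $\eta$ exchanges $x_+$ with $x_-$ and negates $x_\perp$.

We have $M_{++}=0$. Test positivity on $x=(1,t^2\|\xi\|^2/2,t\xi)$ and $y=(1,t^2\|\zeta\|^2/2,t\zeta)$ as $t\to0$. The terms of order $t$ must vanish, so
\[
M=\begin{pmatrix}0&\mu&0\\ \nu&\gamma&v^T\\0&u&D\end{pmatrix},\qquad \mu,\nu\ge0 .
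\]
The terms of order $t^2$ give $\mu\|\zeta\|^2+\nu\|\xi\|^2+2\xi^TD\zeta\ge0$. Hence the singular values of $D$ are at most $\sqrt{\mu\nu}$. In the order $(+,\perp,-)$ both $\eta M$ and $\eta M^T$ are block upper triangular, and their product has diagonal blocks $\mu\nu$, $DD^T$, $\mu\nu$. Therefore $s_0=s_1=\sqrt{\mu\nu}$, and the condition reads $D=0$.

If $M=\sum xy^T$, then $M_{++}=0$ forces $x_+=0$ or $y_+=0$ in every term. Thus $x_\perp=0$ or $y_\perp=0$ in every term, and $D=0$. Conversely, let $D=0$. Positivity on $x=(\|\xi\|^2/2,1,\xi)$ and $y=(\|\zeta\|^2/2,1,\zeta)$ gives
\[
\left(\tfrac{\mu}{2}\|\xi\|^2+u^T\xi\right)+\left(\tfrac{\nu}{2}\|\zeta\|^2+v^T\zeta\right)+\gamma\ge0 .
\]
The first bracket thus has a finite infimum $-\gamma_1\le0$, and the second is at least $\gamma_1-\gamma$. This means that $x'=(\mu,\gamma_1,u)\in L_a$ and $y'=(\nu,\gamma-\gamma_1,v)\in L_b$. With $e_-=(0,1,0)$ we get $M=x'e_-^T+e_-y'^T$. \eop

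\section{Entanglement detection}

\indent\indent\emph{Entanglement detection via MUBs, MUMs and GSIC-POVMs.} Let the two parties measure families $\{P_i\}$ and $\{Q_j\}$ as in Section 2, with constants $c_A,c_B$ and matrices $G_A,G_B$. The families need not be complete or of the same type, and the local dimensions may differ. Put
\[
C_{ij}=\Tr\left[(P_i\otimes Q_j)\rho\right],\qquad p_i=\Tr(P_i\rho^A),\qquad q_j=\Tr(Q_j\rho^B).
\]
Separable states satisfy the \emph{centered criterion} \cite{Shen18,Lai}
\begin{equation}\label{centered}
\|C-pq^T\|_\tr\le\sqrt{(c_A-\|p\|^2)(c_B-\|q\|^2)} .
\end{equation}
Theorems 1--3 of \cite{SLD} have the same right side and the smaller left side $\sum_i|C_{ii}-p_iq_i|$. Separable states also satisfy the \emph{bordered criterion} of \cite{Xie}, which contains those of \cite{Shang,Lu}:
\begin{equation}\label{bordered}
\left\|\begin{pmatrix}UV^T&U\mu q^T\\ p\nu^TV^T&C\end{pmatrix}\right\|_\tr\le F\left(U^TU+c_A\nu\nu^T,\;V^TV+c_B\mu\mu^T\right).
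\end{equation}
Here $F(X,Y)=\|X^{1/2}Y^{1/2}\|_\tr$, the real matrices $U,V$ are arbitrary, and the vectors $\mu,\nu$ obey $\nu^T\mu=1$. Our first criterion uses the same data as (\ref{centered}) and (\ref{bordered}).

\head{Theorem 1.} For every state $\rho$, the eigenvalues of $G_ACG_BC^T$ are nonnegative. Let $s_0\ge s_1\ge\cdots$ be their square roots. If $\rho$ is separable, then
\begin{equation}\label{main}
s_0\ \ge\ s_1+s_2+s_3+\cdots .
\end{equation}
Moreover, a state satisfies (\ref{main}) if and only if $C$ is a convex combination of matrices $p'q'^T$ with $p'$ and $q'$ admissible.

\head{Proof.} For each party let $a=m(n-1)$ and $r_0=\sqrt{c-m/n}$. Let $O$ be an isometry from $\mathbb R^a$ onto the vectors whose blocks all sum to zero. The matrix $E=(\frac1n\one,\ r_0O)$ is injective. The admissible vectors are exactly $E\binom1r$ with $\|r\|\le1$, and
\begin{equation}\label{EGE}
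E^TGE=r_0^2\,\eta .
\end{equation}
Since each POVM sums to the identity, there are Hermitian operators $A_0=I,A_1,\dots,A_a$ with $P_i=\sum_kE_{ik}A_k$. By (\ref{ic}), the vector $(\Tr(A_k\sigma))_k$ lies in $L_a$ for every state $\sigma$. Two vectors of $L_a$ have a nonnegative inner product, so $\sum_kx_kA_k\ge0$ for all $x\in L_a$.

Define $B_l$ in the same way for the second party, and put $M_{kl}=\Tr[(A_k\otimes B_l)\rho]$. Then $M$ satisfies the hypothesis of Lemma 1, and $C=E_AME_B^T$. By (\ref{EGE}), the nonzero eigenvalues of $G_ACG_BC^T$ are those of $\eta M\eta M^T$ multiplied by a common positive factor.

Since $M_{00}=1$, Lemma 1 shows that (\ref{main}) holds exactly when $M$ is a convex combination of matrices $\binom1r\binom1{r'}^T$ with $\|r\|,\|r'\|\le1$. As $E_A$ and $E_B$ are injective, this is the stated condition on $C$. A separable state meets it by (\ref{ic}). \eop

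The last assertion says that Theorem 1 is optimal: no argument that uses only normalization and (\ref{ic}) for the local states can detect a state satisfying (\ref{main}).

For complete sets the criterion does not depend on the measurements chosen. Let $R(\rho)_{kl}=\Tr[(H_k\otimes H_l)\rho]$ in orthonormal bases of Hermitian operators, and let $\Theta$ be the matrix of $X\mapsto(\Tr X)I-X$. By (\ref{complete}), the nonzero $s_i^2$ are $\beta_A\beta_B$ times the nonzero eigenvalues of
\begin{equation}\label{intrinsic}
\Theta R(\rho)\,\Theta R(\rho)^T .
\end{equation}
These eigenvalues do not change when the local spaces are enlarged. For a qubit, the admissible vectors of a complete set are exactly those of states. Hence (\ref{main}) is necessary and sufficient for separability whenever both reduced states have rank at most two, in agreement with \cite{Verstraete}. Again by (\ref{complete}), the centered criterion becomes the enhanced realignment criterion \cite{Zhang},
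\begin{equation}\label{zzzg}
\|R(\rho-\rho^A\otimes\rho^B)\|_\tr\le\sqrt{\left(1-\Tr[(\rho^A)^2]\right)\left(1-\Tr[(\rho^B)^2]\right)} .
\end{equation}
This in turn implies the realignment criterion and the correlation tensor criteria of \cite{SSC}.

\head{Proposition 1.} Inequality (\ref{main}) implies (\ref{centered}), Theorems 1--3 of \cite{SLD}, and (\ref{bordered}) for every choice of parameters. For complete sets in any dimension $d\ge3$, some PPT states violate (\ref{main}) and satisfy all these inequalities.

\head{Proof.} By Theorem 1, $C=\sum_sw_sp^{(s)}q^{(s)T}$ with probabilities $w_s$ and admissible vectors. Summing rows and columns gives $p=\sum_sw_sp^{(s)}$ and $q=\sum_sw_sq^{(s)}$. Hence
\[
\|C-pq^T\|_\tr\le\sum_sw_s\|p^{(s)}-p\|\,\|q^{(s)}-q\| .
\]
Since $\sum_sw_s\|p^{(s)}-p\|^2\le c_A-\|p\|^2$, and likewise for $q$, the Cauchy--Schwarz inequality yields (\ref{centered}) and thus the criteria of \cite{SLD}.

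The matrix in (\ref{bordered}) equals $\binom{U}{p\nu^T}\binom{V}{q\mu^T}^T+0\oplus(C-pq^T)$. By (\ref{centered}) and $\nu^T\mu=1$, its trace norm is at most
\[
F\left(U^TU+\|p\|^2\nu\nu^T,\;V^TV+\|q\|^2\mu\mu^T\right)+F\left((c_A-\|p\|^2)\nu\nu^T,\;(c_B-\|q\|^2)\mu\mu^T\right).
\]
The fidelity $F$ is jointly concave and homogeneous, hence superadditive. So (\ref{centered}) implies (\ref{bordered}). Finally, Example 1 below gives PPT states that satisfy (\ref{centered}) and violate (\ref{main}). \eop

\emph{Entanglement detection via two MUBs.} The matrix $C$ involves all pairs of local settings. We now return to the scheme of \cite{Spengler,SLD}, in which both parties always measure the same basis, and we allow only two bases $\mathcal B_1,\mathcal B_2$. Divide $\mathcal B_1$ into three groups with projectors $\Pi_1,\Pi_2,\Pi_3$, and fix $|u\rangle\in\mathcal B_2$. Put $w_i=\langle u|\Pi_i|u\rangle$; for MUBs this is $\Tr(\Pi_i)/d$. The two settings determine
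\[
\pi_{ij}=w_iw_j\Tr\left[(\Pi_i\otimes\Pi_j)\rho\right],\qquad S(\rho)=\langle u,u|\rho|u,u\rangle,
\]
and hence also
\[
T(\rho)=2\pi_{11}+2\pi_{22}+42\pi_{33}+6(\pi_{12}+\pi_{21})+3(\pi_{23}+\pi_{32}).
\]
In the spirit of Choi \cite{Choi}, we use a biquadratic inequality that has no sum-of-squares proof.

\head{Theorem 2.} If the state $\rho$ in $\mathbb C^d\otimes\mathbb C^d$ is separable, then
\begin{equation}\label{two}
\sqrt{S(\rho)}\le\sqrt{T(\rho)}+12\sqrt{\pi_{13}+\pi_{31}} .
\end{equation}

\head{Proof.} The quantities under the square roots are linear in $\rho$. By Minkowski's inequality it is enough to treat a pure product state $|\psi\rangle\otimes|\phi\rangle$. Put
\[
x_i=\sqrt{w_i}\,\|\Pi_i\psi\|,\qquad y_j=\sqrt{w_j}\,\|\Pi_j\phi\|,\qquad z_{ij}=x_iy_j\ge0 .
\]
Then $\pi_{ij}=z_{ij}^2$. Also $|\langle u|\psi\rangle|\le\sum_i\|\Pi_iu\|\|\Pi_i\psi\|=\sum_ix_i$, and likewise for $\phi$, so $\sqrt S\le\sum_{i,j}z_{ij}$. Abbreviate
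\[
z=z_{22},\quad a=z_{23},\quad b=z_{32},\quad e=z_{33},\quad a'=z_{21},\quad b'=z_{12},\quad e'=z_{11},
\]
and let $\Sigma$ be the sum of these seven numbers. The claim is symmetric in the two parties, so we may assume $\delta=a'-b'\ge0$. Expanding both sides verifies the polynomial identity
\begin{align*}
T-\Sigma^2&+4(ab-ze)-4(a'b'-ze')\\
={}&(z-a-b-a'-b'-3e+e')^2+(a-4e-2\delta)^2+(b-4e)^2\\
&+4\delta b+4ee'+8eb'-8(ab'+ba')-24ea' .
\end{align*}
Because $z_{ij}=x_iy_j$, we have
\[
ab=ze,\qquad a'b'=ze',\qquad ab'=zz_{13},\qquad ba'=zz_{31},\qquad ea'=az_{31}.
\]
With $f=z_{13}+z_{31}$, the identity therefore gives $\Sigma^2\le T+(8z+24a)f$. By the Cauchy--Schwarz inequality,
\[
8z+24a\le\sqrt{224}\,\sqrt{2z^2+3a^2}\le2\sqrt{56\,T},
\]
so $\Sigma\le\sqrt T+\sqrt{56}\,f$. Consequently
\[
\sqrt S\le\Sigma+f\le\sqrt T+(1+\sqrt{56})\sqrt2\,\sqrt{z_{13}^2+z_{31}^2},
\]
and $(1+\sqrt{56})\sqrt2<12$. \eop

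This one inequality works for every pair of bases that can reveal PPT entanglement at all.

\head{Proposition 2.} If some vector of one basis is nonorthogonal to at least three vectors of the other, then a PPT state violates (\ref{two}) for a suitable labeling and grouping. Otherwise the statistics of every PPT state in these bases are those of a separable state. In particular, for every $d\ge3$ the least number of MUBs that detects bound entanglement is two, and every pair of MUBs does so.

\head{Proof.} In the first case, call that vector $|u\rangle$ and choose the groups so that all $w_i>0$. Example 2 below gives the state.

In the second case, the unitary transition matrix has at most two nonzero entries in each row and column. Two columns that share a nonzero row must share a second one by orthogonality. So, after permutations, the matrix is block diagonal with blocks of size at most two. Local dephasing between these blocks preserves the statistics and the PPT property. The result is a mixture of PPT states of size at most $2\times2$, which are separable \cite{ppt}.

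A single basis never suffices, since local dephasing in it gives a separable state with the same statistics. \eop

The statement in \cite{Bae} that three MUBs are necessary for $d=3$ concerns the family of witnesses studied there. Proposition 2 shows that it does not extend to all criteria.

\medskip
\emph{Entanglement detection via few MUBs under strong noise.} PPT states far from the separable set are known to exist in high dimension \cite{AS}. We show that a few MUBs can certify such states. The proof uses the two-source extractor property of random sign matrices \cite{CG}. It also uses the following bound \cite{Tropp}: for Hermitian $D\times D$ matrices $X_l$ and independent uniform signs $\epsilon_l$, the operator norm satisfies
\begin{equation}\label{tropp}
\Pr\Big[\big\|\textstyle\sum_l\epsilon_lX_l\big\|\ge t\Big]\le2D\exp\Big(-t^2\big/\big(2\|\textstyle\sum_lX_l^2\|\big)\Big).
\end{equation}

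\head{Theorem 3.} Take any $m\ge2$ MUBs in $\mathbb C^d$, let $K=\lceil4m^2\ln d\rceil$, and suppose $mK\le\sqrt d$. There are signs $\epsilon_{kij}=\pm1$ such that
\[
W=\sum_{k=1}^mW_k,\qquad W_k=\sum_{i,j}\epsilon_{kij}\,|i_k\rangle\langle i_k|\otimes|j_k\rangle\langle j_k|,
\]
obeys $\Tr(W\rho)\le5$ for all separable $\rho$. Moreover, there is a PPT state $\rho_*$ such that $v\rho_*+(1-v)I/d^2$ violates this bound whenever
\[
\frac{5\big(1+2\sqrt{m\ln(4d)}\big)}{m-1}<v\le1 .
\]

\head{Proof.} Choose the signs independently and uniformly. Consider the conditions
\begin{equation}\label{disc}
\Big|\sum_{i\in\mathcal I,\,j\in\mathcal J}\epsilon_{kij}\Big|\le\frac{K^2}{m}\qquad\text{for all $k$ and all }|\mathcal I|,|\mathcal J|\le K .
\end{equation}
By Hoeffding's inequality, each fails with probability at most $2\exp(-K^2/(2m^2))\le2d^{-2K}$. There are at most $m(\mathrm ed/K)^{2K}$ of them, so (\ref{disc}) fails with probability at most $2m(\mathrm e/K)^{2K}<1/2$.

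Both $W$ and its partial transpose $W^\Gamma$ are signed sums of projectors that add up to $mI$. Put $t=2\sqrt{m\ln(4d)}$. By (\ref{tropp}), each has norm above $t$ with probability at most $1/8$. So we can fix signs for which (\ref{disc}) holds and $\|W\|,\|W^\Gamma\|\le t$. Reversing all signs if necessary, we also have $\Tr W\ge0$.

For a pure product state, call a local outcome \emph{heavy} if its probability exceeds $1/K$. Each party has fewer than $K$ heavy outcomes in each basis. By Gershgorin's theorem, the Gram matrix of all heavy vectors of one party has norm at most $1+(m-1)K/\sqrt d\le2$. Hence their probabilities add up to at most $2$. The terms of $\Tr(W\rho)$ involving a heavy outcome thus contribute at most $4$.

In each basis, the remaining probabilities form a vector in the polytope $\{0\le x_i\le1/K,\ \sum_ix_i\le1\}$. Its vertices are $1/K$ times the indicator vectors of sets of size at most $K$. By (\ref{disc}), the remaining terms contribute at most $1/m$ per basis in absolute value. This proves the bound $5$.

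The uniform distribution lies in the same polytope, so $|\Tr W_k|\le d^2/m$ and $\Tr W\le d^2$. Unbiasedness gives $\Tr(W_kW_l)=\Tr W_k\,\Tr W_l/d^2$ for $k\ne l$. Therefore
\[
\Tr W^2\ge md^2-\frac1{d^2}\sum_k(\Tr W_k)^2\ge(m-1)d^2 .
\]
The state $\rho_*=(tI+W)/(td^2+\Tr W)$ is PPT and has $\Tr(W\rho_*)\ge(m-1)/(t+1)$. White noise contributes a nonnegative amount to the expectation of $W$, and the claim follows. \eop

For large prime powers $d$ we may take $m=\lceil(\ln d)^2\rceil$. The tolerated fraction of white noise is then $1-O(1/\sqrt{\ln d})$.

We now give the two examples used above. All calculations are exact.

\head{Example 1.} Consider the unnormalized $3\times3$ Horodecki state \cite{HHH}
\[
\sigma=2\sum_{i,j=0}^2|ii\rangle\langle jj|+\sum_{i=0}^2\big(4|i,i+1\rangle\langle i,i+1|+|i,i+2\rangle\langle i,i+2|\big),
\]
with indices modulo $3$. It is PPT, because the nontrivial blocks of $\sigma^\Gamma$ are $\left(\begin{smallmatrix}4&2\\2&1\end{smallmatrix}\right)$. For $\tau>0$ let $D=\mathrm{diag}(1,\tau,\tau)$, and define the PPT state
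\[
\rho_\tau=\frac1N\big(\sqrt D\otimes\sqrt D\big)\,\sigma\,\big(\sqrt D\otimes\sqrt D\big),\qquad N=2+10\tau+9\tau^2 .
\]
We regard it as a state in any dimension $d\ge3$ and use complete sets. The matrix $NR(\rho_\tau)$ splits into two blocks. On the off-diagonal operators $\Theta=-I$, and the block has singular values $2\tau$ (four times) and $2\tau^2$ (twice). On the diagonal operators $\Theta=\one\one^T-I$. After exchanging its last two columns, which affects neither criterion, that block is $DhD$ with
\[
h=\begin{pmatrix}2&1&4\\1&4&2\\4&2&1\end{pmatrix}.
\]

\emph{Theorem 1.} Since $h$ is symmetric, the diagonal block of (\ref{intrinsic}) is $(\Theta DhD)^2/N^2$. Up to a common factor, the nonzero $s_i$ are therefore $2,2,2,2,2\tau,2\tau$ and the moduli of the eigenvalues of
\[
\frac1\tau D\Theta Dh=\begin{pmatrix}5&6&3\\2+4\tau&1+2\tau&4+\tau\\2+\tau&1+4\tau&4+2\tau\end{pmatrix}.
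\]
Its characteristic polynomial is $\chi(\lambda)=\lambda^3-(10+4\tau)\lambda^2+(7-14\tau)\lambda+98\tau$. We have $\chi(0)>0$, $\chi(1)=80\tau-2$ and $\chi(7)<0$. For $\tau>1/40$ the roots thus satisfy $\lambda_0>7>\lambda_1>1>0>\lambda_2$. As $\lambda_0+\lambda_2>3+4\tau$, the largest of the nine numbers is $\lambda_0$. Using $\lambda_0+\lambda_1+\lambda_2=10+4\tau$,
\[
\lambda_0-\big(\lambda_1-\lambda_2+8+4\tau\big)=2-2\lambda_1<0 .
\]
So Theorem 1 detects $\rho_\tau$ for all $\tau>1/40$.

\emph{Comparison with the centered criterion.} Let $g=DhD\one=(2+5\tau,\ \tau+6\tau^2,\ 4\tau+3\tau^2)^T$. The symmetric matrix $Y=NDhD-gg^T$ annihilates $\one$. Its other two eigenvalues have sum $14\tau^2(\tau-1)$ and product $3N\det(DhD)=-147N\tau^4$. Hence $\|Y\|_\tr=14\sqrt7\,\tau^2(1+2\tau)$. Inequality (\ref{zzzg}) reads $\|Y\|_\tr+N(8\tau+4\tau^2)\le N^2-\|g\|^2$, which simplifies to
\[
(28\sqrt7-32)\tau^2+(14\sqrt7-6)\tau\le4 .
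\]
The left side increases with $\tau$ and equals $(154\sqrt7-86)/81<4$ at $\tau=1/9$. Thus for $1/40<\tau\le1/9$ the bound entanglement of $\rho_\tau$ is detected by Theorem 1 and by none of (\ref{centered}), (\ref{bordered}) and (\ref{zzzg}).

\emph{Comparison with the filter normal form.} One may also filter a state until its marginals are maximally mixed and then apply (\ref{zzzg}) \cite{cmc}. Theorem 1 does not follow from that test either. For $d\ge4$, let $\Pi$ project onto the first three levels and put $\sigma_d=\sigma+\frac73(I-\Pi\otimes\Pi)$. This operator is PPT and its marginals are proportional to $I$. For it, (\ref{zzzg}) reads $12+2\sqrt7\le\frac73d(d-1)$, which is true.

Now filter $\sigma_d$ on both sides with $\mathrm{diag}(1,\sqrt\tau,\sqrt\tau,\epsilon,\dots,\epsilon)$, where $\tau=1/10$. The normalized result tends to $\rho_\tau$ as $\epsilon\to0$. For small $\epsilon>0$ it therefore violates (\ref{main}), while both it and its normal form $\sigma_d$ satisfy (\ref{zzzg}).

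\head{Example 2.} In the setting of Theorem 2, suppose that all $w_i>0$. The vectors $|e_i\rangle=\Pi_i|u\rangle/w_i$ are orthogonal, with $\langle u|e_i\rangle=1$ and $w_i\langle e_i|e_i\rangle=1$. For a real $3\times3$ matrix $Z$, write $|Z\rangle=\sum_{i,j}Z_{ij}|e_i\rangle\otimes|e_j\rangle$. Let $\rho=\frac1N\sum_{r=1}^4|Z_r\rangle\langle Z_r|$, where $N$ normalizes the trace and $Z_1,\dots,Z_4$ are
\[
\begin{pmatrix}0&0&0\\0&22&8\\0&8&2\end{pmatrix},\quad
\begin{pmatrix}3&2&0\\2&3&0\\0&0&0\end{pmatrix},\quad
\begin{pmatrix}0&3&0\\3&14&4\\0&4&0\end{pmatrix},\quad
\begin{pmatrix}0&-2&0\\2&0&6\\0&-6&0\end{pmatrix}.
\]
Take the transpose in an orthonormal basis containing the normalized $|e_i\rangle$. Then $\rho^\Gamma=\rho$ exactly when each $2\times2$ minor sums to zero over the four matrices. The minors on rows $\{1,3\}$ or columns $\{1,3\}$ vanish for every $Z_r$. The principal minors on $\{1,2\}$ and $\{2,3\}$ sum to $0+5-9+4=0$ and $-20+0-16+36=0$. The remaining two each sum to $0+0+12-12=0$. Hence $\rho$ is PPT.

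The entries of the four matrices add up to $40$, $10$, $28$ and $0$, so $NS(\rho)=2484$. Furthermore $N\pi_{ij}=\sum_r(Z_r)_{ij}^2$, which gives
\[
N(\pi_{ij})=\begin{pmatrix}9&17&0\\17&689&116\\0&116&4\end{pmatrix},\qquad NT(\rho)=18+1378+168+204+696=2464 .
\]
Since $\pi_{13}=\pi_{31}=0$ and $2484>2464$, the state violates (\ref{two}).

For MUBs with groups of nearly equal size we have $w_i\ge1/5$, so $N\le25\cdot968$ in all dimensions. A fraction $\epsilon$ of white noise changes $S$ and each $\pi_{ij}$ by at most $\epsilon$. The violation therefore survives a positive noise level that is independent of $d$. This level is very small, and we have not optimized it.

\section{Conclusion}

Theorem 1 characterizes exactly what the index-of-coincidence bound of MUBs, MUMs and GSIC-POVMs implies about separability. It needs one eigenvalue computation and is strictly stronger than the criteria of \cite{SLD}, their trace-norm refinements and the enhanced realignment criterion. Any further improvement must use other properties of the measurements. Theorems 2 and 3 do so. They reduce the number of MUBs needed to detect bound entanglement from about $d/2$ to the optimal value two, and show that about $(\ln d)^2$ bases allow a noise tolerance tending to one.

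Like the trace-norm criteria, Theorem 1 uses all pairs of local settings. The violation in Example 2 is small, and Theorem 3 is an existence result that becomes effective only in very large dimensions. It remains to find the best noise tolerance attainable with two MUBs, and explicit sign patterns that work in moderate dimensions.

\end{document}
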